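# A short proof of Yafaev's closability theorem for Hankel forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yafaev proved that a non-negative Hankel form satisfying a Carleman condition is closable in $\ell^2$ if and only if its entries tend to zero. We give a one-page proof, based on the test functions $z^{2n}/(2+z^{2n})$. Its deepest ingredient is Jensen's inequality for holomorphic functions. In a separate section, the same method characterizes closability with no growth assumption.

## 1. Introduction

Let $(q_n)_{n\ge0}$ be a sequence such that the form
$$q[g]=\sum_{n,m\ge0}q_{n+m}\,g_m\overline{g_n}$$
is non-negative on the finitely supported sequences in $\ell^2=\ell^2(\mathbb Z_+)$. By Hamburger's theorem, this means that
$$q_n=\int_{\mathbb R}x^n\,dM(x),\qquad n\ge0,$$
for a non-negative measure $M$. Fix any such $M$. The form is *closable* if $g^{(j)}\to0$ in $\ell^2$ and $q[g^{(j)}-g^{(l)}]\to0$ together imply $q[g^{(j)}]\to0$.

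We say that **condition (C)** holds if there are numbers $\varkappa_n>0$ with
$$q_{2n}\le (n!)^2\varkappa_n^{2n}\quad(n\ge1),\qquad \sum_{n\ge1}\gamma_n^{-1}=\infty,\quad\text{where }\gamma_n=\inf_{m\ge n}m\varkappa_m .$$

**Theorem 1** (Yafaev [8, Theorem 1.2, corrected version]). *The following are equivalent:*

(i) *the form $q$ is closable and (C) holds;*

(ii) *$q_n\to0$ as $n\to\infty$;*

(iii) *$M(\mathbb R\setminus(-1,1))=0$.*

In [8] the bound in (C) is also written for $n=0$. There it is only the normalization $q_0\le1$, which we do not impose.

### Previous work

The only difficult implication is (i)⇒(iii). Yafaev proves it in five stages.

1. He computes the adjoint of the map $g\mapsto\sum g_nx^n\in L^2(M)$.
2. For $u$ in the domain of the adjoint, he uses the Denjoy–Carleman theorem to extend the Fourier transform of $u\,dM$ to an entire function.
3. He bounds this function by the Phragmén–Lindelöf principle.
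4. He applies the Paley–Wiener theorem for distributions to obtain $\operatorname{supp}M\subset[-1,1]$.
5. He excludes atoms at $\pm1$ by a separate argument.

Berg and Szwarc [2] showed that (C) cannot simply be dropped: the form is closable whenever $M$ is indeterminate or has finite index of determinacy. They also proved that closability implies (iii) under the stronger assumption $q_{2n}^{1/2n}=o(n)$, following Yafaev's argument. Approximate Carleman theorems, which are related to stages 2–4, were derived in [4] from an extension of the Denjoy–Carleman theorem. The recent paper [7] quotes Yafaev's implication (i)⇒(iii) without reproving it. I know of no earlier proof of Theorem 1 by a different route.

### What is new

Section 2 proves Theorem 1 in full. It uses no adjoint operator, Fourier transform or distribution, and none of the three theorems in stages 2–4. We show directly that the functions $z^{2n}/(2+z^{2n})$ lie in the closure of the polynomials in the graph norm. Their weak limit violates closability unless (iii) holds. This treats the set $|x|>1$ and the points $\pm1$ at once.

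Step 1 of the proof is the classical logarithmic-integral argument for Cauchy transforms, familiar from Carleman's work and from weighted polynomial approximation [5, 6]. We give it in full. The simplification comes from applying it on the unit circle and the real line together, and from the choice of test functions.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves a converse to the results of [2] that I have not found in the literature, and so determines all closable forms. Section 4 recovers Yafaev's description of the closure.

## 2. Proof of Theorem 1

### Setting

Identify $g\in\ell^2$ with the function $g(z)=\sum g_nz^n$ in the Hardy space $H^2$ of the unit disc $\mathbb D$. Finitely supported sequences become polynomials $p$, and $q[p]=\int|p|^2dM$. By the Cauchy–Schwarz inequality,
$$|g(z)|\le(1-|z|^2)^{-1/2}\|g\|_{H^2},\qquad z\in\mathbb D.\tag{1}$$

Put $\mathcal H=H^2\oplus L^2(M)$ and $K=\overline{\mathbb D}\cup\mathbb R$. A rational function $f$ with no poles in $K$ defines a vector $Jf=(f|_{\mathbb D},f|_{\mathbb R})\in\mathcal H$, with
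$$\|Jf\|^2=\frac1{2\pi}\int_0^{2\pi}|f(e^{i\theta})|^2d\theta+\int_{\mathbb R}|f|^2dM .$$
Let $G$ be the closure in $\mathcal H$ of $\{Jp: p\text{ a polynomial}\}$. Since $L^2(M)$ is complete, the definition of closability says exactly that
$$(0,v)\in G\ \Longrightarrow\ v=0\ \text{ in }L^2(M).\tag{2}$$

We shall use Jensen's inequality in the following form. If $\Phi$ is holomorphic on the closed upper half-plane and tends to $0$ at infinity, then
$$\log|\Phi(a+ib)|\le\frac1\pi\int_{\mathbb R}\frac{b\,\log|\Phi(t)|}{(t-a)^2+b^2}\,dt,\qquad a\in\mathbb R,\ b>0.\tag{3}$$
This is the sub-mean value inequality $\log|\varphi(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|\varphi(e^{i\theta})|\,d\theta$ after a Möbius change of variable.

### The easy implications

(ii)⇒(iii) holds because $q_{2n}\ge M(\mathbb R\setminus(-1,1))$. The implication (iii)⇒(ii) is dominated convergence.

For (iii)⇒(i), note that $q_{2n}\le q_0$, so (C) holds with $\varkappa_n=1+q_0$. Suppose $Jp_j\to(0,v)$. By (1), $p_j\to0$ at every point of $(-1,1)$, hence $M$-almost everywhere. A subsequence tends to $v$ almost everywhere, so $v=0$.

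### The implication (i)⇒(iii)

Take any $\xi=(h,u)\in G^\perp$ with $\|\xi\|\le1$, and set
$$F(w)=\Big\langle J\frac1{z-w},\,\xi\Big\rangle,\qquad w\in\mathbb C\setminus K .$$
This is the sum of a Cauchy integral over the circle and one over the line, so it is holomorphic.

For any polynomial $p$, the quotient $(p(z)-p(w))/(z-w)$ is a polynomial in $z$. Since $\xi\perp G$, we get $p(w)F(w)=\langle J\frac{p}{z-w},\xi\rangle$. If $|\operatorname{Im}w|\ge2$, then $|z-w|\ge1$ on $K$. Therefore
$$|p(w)F(w)|\le\|Jp\|,\qquad|\operatorname{Im}w|\ge2.\tag{4}$$

**Step 1: condition (C) forces $F\equiv0$.** Given $n\ge1$, choose $m\ge n$ with $m\varkappa_m\le\gamma_n+1$. Since $m!\le m^m$,
$$\|Jz^m\|=\sqrt{1+q_{2m}}\le1+(m\varkappa_m)^m\le(\gamma_n+2)^m .$$
Put $t_n=e(\gamma_n+2)$. Then (4) with $p=z^m$ gives
$$|F(w)|\le e^{-m}\le e^{-n}\qquad\text{for }|w|\ge t_n,\ |\operatorname{Im}w|\ge2 .$$
The sequence $t_n$ is non-decreasing. It is either bounded or asymptotic to $e\gamma_n$, so $\sum1/t_n=\infty$.

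Let $\Phi(w)$ be either of the functions $F(\pm(w+2i))$ on $\operatorname{Im}w\ge0$. By (4) with $p=z$, it is bounded and tends to $0$ at infinity. For $t\ge t_1$ we have just shown that $\log|\Phi(t)|\le-\#\{n\ge1:t_n\le t\}$. Hence
$$\int_{t_1}^\infty\frac{\log|\Phi(t)|}{t^2}\,dt\le-\sum_{n\ge1}\int_{t_n}^\infty\frac{dt}{t^2}=-\sum_{n\ge1}\frac1{t_n}=-\infty .$$
By (3), $\Phi\equiv0$. Thus $F$ vanishes on both half-planes $\pm\operatorname{Im}w>2$. Each of the two components of $\mathbb C\setminus K$ contains one of them, so $F\equiv0$.

**Step 2: the test functions.** For $n\ge1$ let
$$f_n(z)=\frac{z^{2n}}{2+z^{2n}} .$$
The poles of $f_n$ are simple, non-real and of modulus $2^{1/2n}>1$. So $f_n$ is a constant plus a linear combination of fractions $1/(z-w)$ with $w\notin K$. Since $F\equiv0$ and $J1\in G$,
$$\langle f_n,h\rangle_{H^2}+\int_{\mathbb R}f_n\,\overline u\,dM=\langle Jf_n,\xi\rangle=0.\tag{5}$$

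We have $|f_n|\le1$ on $K$, and $f_n$ vanishes to order $2n$ at the origin. The first term in (5) is therefore at most $(\sum_{k\ge2n}|h_k|^2)^{1/2}$ in modulus, and tends to $0$. On the real line,
$$f_n(x)\longrightarrow v(x):=\begin{cases}0,&|x|<1,\\ 1/3,&|x|=1,\\ 1,&|x|>1.\end{cases}$$
Dominated convergence in (5) gives $\langle(0,v),\xi\rangle=0$.

This holds for every $\xi$ in the unit ball of $G^\perp$, so $(0,v)\in G$. By (2), $v=0$ $M$-almost everywhere, which is (iii). ∎

**Remark.** The growth hypothesis is sometimes quoted as $\sum q_{2n}^{-1/2n}=\infty$, as in [7]. This case is covered. For $q_0>0$, take $n\varkappa_n=e(1+q_0)\big(1+(q_{2n}/q_0)^{1/2n}\big)$, which is non-decreasing by Hölder's inequality. Then (C) follows from $n!\ge(n/e)^n$.

## 3. Closability without a growth assumption

Condition (C) entered the proof of (i)⇒(iii) only in Step 1. Replacing that step gives a complete criterion. Recall that a measure is *indeterminate* if another non-negative measure on $\mathbb R$ has the same moments.

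**Theorem 2.** *The form $q$ is closable if and only if either $q_n\to0$, or the measure $x^{2k}dM(x)$ is indeterminate for some integer $k\ge0$.*

The "if" part is essentially due to Berg and Szwarc [2], and we adapt their argument. The "only if" part is the new assertion.

We use the classical criterion of Hamburger and M. Riesz [1, Chapters 1–2]. For a non-negative measure $\nu$ on $\mathbb R$ with all moments finite, the following are equivalent:

(a) $\nu$ is indeterminate;

(b) there is $C$ with $|r(i)|\le C\|r\|_{L^2(\nu)}$ for all polynomials $r$;

(c) for each compact $E\subset\mathbb C$ there is $C_E$ with $\max_E|r|\le C_E\|r\|_{L^2(\nu)}$ for all polynomials $r$.

*Proof of "if".* The case $q_n\to0$ was treated above. Suppose $d\nu=x^{2k}dM$ is indeterminate and $Jp_j\to(0,v)$. Write $p_j=s_j+z^kr_j$ with $\deg s_j<k$.

The coefficients of $s_j$ tend to $0$, so $Js_j\to0$. Hence $r_j\to0$ in $H^2$, and $(r_j)$ is Cauchy in $L^2(\nu)$. By (c), $r_j$ converges locally uniformly to an entire function. This function vanishes on $\mathbb D$ by (1), and so vanishes identically. Thus $p_j\to0$ pointwise on $\mathbb R$, and $v=0$.

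*Proof of "only if".* Suppose $q$ is closable and (iii) fails. By Step 2, there is $\xi\in G^\perp$ with $\|\xi\|\le1$ and $F\not\equiv0$. Assume that $F\not\equiv0$ in the upper component of $\mathbb C\setminus K$; the other case is the mirror image.

In that component $F$ has at most countably many zeros, so we can choose $R\ge2$ with no zero on the line $\operatorname{Im}w=R$. Let $S$ be the square $|\operatorname{Re}w|,|\operatorname{Im}w|\le R$, let $T$ be its top side, and put $c=\min_T|F|>0$. Fix $k$ with $R^{-k}\le c/2$.

Let $r\neq0$ be a polynomial. Factor $p=z^kr$ and reflect its zeros into the closed lower half-plane:
$$p(z)=\lambda\prod_j(z-a_j-ib_j),\qquad \tilde p(z)=\lambda\prod_j(z-a_j+i|b_j|),\qquad a_j,b_j\in\mathbb R .$$
Then $|\tilde p|=|p|$ on $\mathbb R$, and $z^k$ divides $\tilde p$. For $|y|\le R$ we have $|y\pm b_j|\le R+|b_j|$. Comparing factors, we see that both $|p(x+iy)|$ and $|\tilde p(x+iy)|$ are at most $|\tilde p(x+iR)|$. So $p$ and $\tilde p$ are both bounded on $S$ by $B=\max_T|\tilde p|$.

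The maximum principle for $\tilde p/z^k$ on $|z|\le R$ gives $|\tilde p|\le R^{-k}B\le cB/2$ on the unit circle. Applying (4) to $\tilde p$, we obtain
$$cB\le\|J\tilde p\|\le cB/2+\|p\|_{L^2(M)} .$$
Therefore
$$|r(i)|=|p(i)|\le B\le\frac2c\,\|r\|_{L^2(x^{2k}dM)} .$$
By (b), $x^{2k}dM$ is indeterminate. ∎

## 4. The closure of the form

For completeness we also prove the second result of [8]. Other proofs are given in [3] and [7]. The use of the factor $1-x^2$ goes back to [3], and a similar cutoff is applied to the adjoint operator in [7].

**Proposition 3** (Yafaev). *Under (iii), the closure of $q$ is the form $\int_{-1}^1|g|^2dM$, defined on all $g\in H^2$ for which this integral is finite.*

*Proof.* For such $g$ write $Jg=(g,g|_{(-1,1)})$. We must show that these vectors make up $G$. Every element of $G$ has this form, by (1) and passage to an almost everywhere convergent subsequence.

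Conversely, on $(-1,1)$ we have $(1-x^{2n})^2\le n(1-x^2)$. By (1), the map $g\mapsto J((1-z^{2n})g)$ is therefore bounded from $H^2$ to $\mathcal H$. It sends polynomials into $G$, so it sends all of $H^2$ into $G$.

Now let $g\in H^2$ with $\int|g|^2dM<\infty$. As $n\to\infty$, $z^{2n}g\to0$ weakly in $H^2$ and in norm in $L^2(M)$. Thus $Jg$ is a weak limit of elements of the closed subspace $G$, and so belongs to $G$. ∎
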